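\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathrm{II}}

\begin{document}

\title[Aspherical summands: a short proof]{A short proof that aspherical summands obstruct positive scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C21, 53A10}

\begin{abstract}
Chen, Chu and Zhu showed that a manifold of dimension $3$, $4$ or $5$ with a closed aspherical connected summand carries no complete metric of positive scalar curvature. We give a short proof which does not assume the closed case. It uses only closed hypersurfaces, and needs no Plateau problem, free boundary problem or doubling.

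The same argument yields their classification of sufficiently connected manifolds that are dominated by complete manifolds of positive scalar curvature.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem about scalar curvature is to decide which manifolds carry a complete metric for which it is positive. The model obstruction is due to Schoen and Yau \cite{SY79} and to Gromov and Lawson \cite{GL80}: tori carry no such metric.

The same is true of closed \emph{aspherical} manifolds, those with contractible universal cover. This was shown by Gromov and Lawson \cite{GL83} in dimension three, by Chodosh and Li \cite{CL24} in dimensions four and five, and independently by Gromov \cite{Gro20} in dimension five. The proofs in dimensions four and five go back to an outline of Schoen and Yau \cite{SY87}. Chodosh, Li and Liokumovich \cite{CLL23} treated connected sums with closed manifolds. The recent preprints \cite{OAI26a,MWXYZ26} treat closed aspherical manifolds of all dimensions by other methods.

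A non-compact summand brings a further difficulty, since the scalar curvature may decay along its ends. For connected sums with tori this was overcome in \cite{LUY24,CL24}. Gromov \cite{Gro19} asked about punctured aspherical manifolds of dimensions four and five, and Chen, Chu and Zhu answered him with the following theorem.

\begin{theorem}[{\cite[Theorem 1.2]{CCZ23}}]\label{Thm: main}
Let $n\in\{3,4,5\}$. If $N$ is a closed aspherical $n$-manifold and $X$ is any $n$-manifold, then no complete metric on $N\#X$ has positive scalar curvature.
\end{theorem}

Their proof refines the slice-and-dice argument of \cite{CL24}. Chen \cite{Chen26} has since reduced the theorem to the case of closed $X$. The reduction combines an exhaustion by $\mu$-bubbles, a non-smooth calibrating vector field provided by a lemma of Wang and Zhu, a conformal deformation, and doubling. The closed case is then quoted from \cite{GL83,CLL23}, so in dimension five this proof also rests on slice-and-dice.

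The purpose of this paper is to give a short proof of the whole of Theorem \ref{Thm: main}, closed case included. None of the obstructions above is used, not even the one for tori. Beyond standard geometry and topology, we quote only the existence of smooth $\mu$-bubbles and of smooth homologically area-minimizing surfaces.

The argument also gives the more general theorem of \cite{CCZ23}. Let $f:M\to N$ be a continuous map of oriented $n$-manifolds with $N$ closed, and let $S_\infty=\bigcap_K\overline{f(M-K)}$, where $K$ runs over the compact subsets of $M$. We say that $f$ has \emph{non-zero degree} if $S_\infty$ is finite and the proper map $f^{-1}(N-S_\infty)\to N-S_\infty$ has non-zero degree. This includes the maps of \cite[Definition 1.7]{CCZ23}.

\begin{theorem}[{\cite[Theorem 1.8]{CCZ23}}]\label{Thm: classification}
Let $n\in\{3,4,5\}$, and let $N$ be a closed oriented $n$-manifold with $(n-2)$-connected universal cover. If some complete oriented $n$-manifold of positive scalar curvature maps to $N$ with non-zero degree, then $N$ has a finite cover with the homotopy type of $\mathbb S^n$ or of a connected sum of copies of $\mathbb S^{n-1}\times\mathbb S^1$.
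\end{theorem}

\begin{corollary}[\cite{CCZ23}]\label{Cor: nonnegative}
If $X$ is non-compact in Theorem \ref{Thm: main}, then no complete metric on $N\#X$ has nonnegative scalar curvature.
\end{corollary}

\subsection{Outline of the proof}
We keep the linking strategy of \cite{SY87,CL24,Gro20}. Two steps of dimension reduction produce an $(n-2)$-cycle in the universal cover $\tilde N$ which links a distant curve. The curvature condition forces this cycle to bound near itself, which is a contradiction. We simplify the two difficult parts of this scheme.

\subsubsection{On the ends}
In \cite{CCZ23} the reduction lowers the curvature bound by a constant. The bound may then be negative in the ends, and avoidance criteria are needed to control the surfaces which enter them. Here we fix a function $0<\lambda\leq1$ with $R(g)\geq n\lambda$, and measure distances in the possibly incomplete metric $\lambda^2g$. Lemma \ref{Lem: separation} shows that a band of fixed width in this metric is separated by a \emph{closed} hypersurface, at the pointwise cost of $\lambda$ in the curvature bound. Positivity is never lost, and after the first step the ends play no further role.

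\subsubsection{On dimension five}
Here the cycle is a closed $3$-manifold $V$. To fill it, it is enough to cover $V$ by small open sets with multiplicity three, since the nerve then has no third homology. We minimize area once, in a \emph{generic} homology class, and obtain disjoint small spheres which form a basis of $H_2(V;\R)$. Their complement lifts to a covering space with vanishing first cohomology. In that space the components of distance shells are small and cover with multiplicity two. Neighborhoods of the spheres supply the third layer. This replaces the inductive slicing, the dicing by free boundary $\mu$-bubbles, and the study of how the two families of surfaces meet.

\subsubsection{On the sources of the argument}
The $\mu$-bubble method is Gromov's \cite{Gro19}. Potentials which blow up far along an arbitrary end come from \cite{CL24} and are also used in \cite{CCZ23,Chen26}. Beginning the reduction with a $\mu$-bubble, as we do, follows \cite[Section 3]{Gro20}, where the idea is attributed to Richard. Our linking curve and filling lemma are versions of those in \cite[Section 4]{Gro20}. Slicing along minimal spheres is due to Chodosh and Li \cite{CL24}, and the bound on distance shells adapts an argument of Gromov and Lawson \cite[Section 10]{GL83}. For $3$-manifolds with a uniform curvature bound, width estimates stronger than ours are known \cite{Gro19,LM23,OAI26b}. What appears to be new is the form of Lemma \ref{Lem: separation}, the use of a generic class, and the resulting proof of Proposition \ref{Prop: cover}.

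\medskip

Section \ref{Sec: preliminaries} contains the separation and filling lemmas. Theorem \ref{Thm: main} is proved in Section \ref{Sec: main}, and Theorem \ref{Thm: classification} and Corollary \ref{Cor: nonnegative} in Section \ref{Sec: classification}.

\section{Preliminaries}\label{Sec: preliminaries}

\subsection{Set-up and notations}
Manifolds are smooth and have no boundary unless we say otherwise. Those named $M$, $N$ and $X$ are connected. Others may be disconnected or empty, and are called complete if each component is. A \emph{domain} is a closed subset which is a smooth codimension-zero submanifold with boundary.

For a smooth function $\psi$ on a Riemannian manifold $(V,g)$, the weighted scalar curvature of Perelman \cite{Per02}, with weight $e^\psi$, is
\[
R_\psi=R(g)-2\Delta\psi-|\nabla\psi|^2 .
\]

\begin{definition}
Let $(V,g)$ be a complete oriented Riemannian $k$-manifold equipped with a smooth function $\lambda:V\to(0,1]$. We call $V$ \emph{admissible} if $R_\psi\geq k\lambda$ for some smooth function $\psi$. We write $d_\lambda$ for the distance of the metric $\lambda^2g$.
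\end{definition}

Submanifolds and covering spaces always carry the pullbacks of $g$ and $\lambda$. Thus inclusions and covering maps do not increase $d_\lambda$, and a covering space of an admissible manifold is admissible. Gradients and areas are taken with respect to $g$.

\subsection{Weighted variational problems}
We use two standard existence and regularity theorems.

\smallskip
\noindent\textbf{(A)} (\cite[Proposition 12]{CL24}; see also \cite[Proposition 2.1]{Zhu21}.)
Let $\mathcal B$ be a compact connected oriented Riemannian manifold of dimension $2\leq k\leq7$, whose boundary components are divided into two non-empty parts $\partial_-$ and $\partial_+$. Let $\psi\in C^\infty(\mathcal B)$, and let $h\in C^\infty(\mathring{\mathcal B})$ tend to $+\infty$ at $\partial_-$ and to $-\infty$ at $\partial_+$. Fix a collar $\Omega_0$ of $\partial_-$. Then
\[
\mathcal A(\Omega)=\int_{\partial^*\Omega\cap\mathring{\mathcal B}}e^\psi-\int_{\mathcal B}(\chi_\Omega-\chi_{\Omega_0})\,h\,e^\psi
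\]
has a minimizer among Caccioppoli sets with $\Omega\triangle\Omega_0\Subset\mathring{\mathcal B}$. Its boundary in $\mathring{\mathcal B}$ is a smooth closed embedded hypersurface, called a \emph{$\mu$-bubble}.

\smallskip
\noindent\textbf{(B)} (\cite{Fed69,Sim83}.)
In a closed oriented Riemannian $3$-manifold, every integral $2$-dimensional homology class contains a cycle of least area. This cycle is a sum, with positive integer multiplicities, of disjoint smooth closed connected oriented embedded surfaces.

\smallskip
The next lemma is the weighted form of the usual consequence of stability \cite{SY79,FCS80,GL83}.

\begin{lemma}\label{Lem: stability}
Let $\Sigma$ be a $\mu$-bubble from \textup{(A)}, or one of the surfaces given by \textup{(B)} for the metric $e^\psi g$. In the second case put $h=0$. Then $(\Sigma,g|_\Sigma)$ carries a smooth function $\psi'$ with
\[
R_{\psi'}\geq R_\psi+h^2-2|\nabla h| ,
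\]
where the right side is computed in the ambient manifold.
\end{lemma}

\begin{proof}
In the second case the area of $\Sigma$ in the metric $e^\psi g$ is $\int_\Sigma e^\psi$, so the same variation formulas apply in both cases. Let $\nu$ be the unit normal, pointing out of $\Omega$ in the first case. Let $\II$ be the second fundamental form and $H=\operatorname{div}_\Sigma\nu$. The first variation gives $H+\partial_\nu\psi=h$. The second variation says that the operator
\begin{gather*}
\mathcal J\phi=-\Delta_\Sigma\phi-\langle\nabla_\Sigma\psi,\nabla_\Sigma\phi\rangle-Q\phi,\\
Q=|\II|^2+\Ric(\nu,\nu)-\nabla^2\psi(\nu,\nu)+\partial_\nu h,
\end{gather*}
is nonnegative on $L^2(\Sigma,e^\psi)$. On each component let $e^w$ be a positive first eigenfunction. Then
\[
-\Delta_\Sigma w-\langle\nabla_\Sigma\psi,\nabla_\Sigma w\rangle\geq Q+|\nabla_\Sigma w|^2 ,
\]
so $\psi'=\psi+w$ satisfies
\[
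R_{\psi'}\geq R(g|_\Sigma)-2\Delta_\Sigma\psi-|\nabla_\Sigma\psi|^2+2Q .
\]
Substitute the Gauss equation $R(g|_\Sigma)=R(g)-2\Ric(\nu,\nu)+H^2-|\II|^2$ and the identity $\Delta_\Sigma\psi=\Delta\psi-\nabla^2\psi(\nu,\nu)-H\partial_\nu\psi$. The right side becomes
\[
R_\psi+|\II|^2+(H+\partial_\nu\psi)^2+2\partial_\nu h\geq R_\psi+h^2-2|\nabla h|.\qedhere
\]
\end{proof}

\subsection{Separation and diameter estimate}
In the following lemma the band $\{|u|\leq12\}$ need not be compact. This is what allows arbitrary ends.

\begin{lemma}\label{Lem: separation}
Let $V$ be admissible of dimension $2\leq k\leq7$, and let $u:V\to\R$ be locally Lipschitz with $|\nabla u|\leq\lambda$. Suppose that $\{|u|\leq\delta\}$ is compact for some $\delta\in(0,1]$. Then there is a domain $\Omega$ with
\[
\{u\leq-12\}\subset\mathring\Omega\subset\Omega\subset\{u<12\}
\]
whose boundary is a closed admissible $(k-1)$-manifold.
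\end{lemma}

\begin{proof}
By the usual smoothing of Lipschitz functions \cite{GW79}, there is a smooth $\bar u$ with $|\bar u-u|<\delta/2$ and $|\nabla\bar u|\leq2\lambda$. Since $g$ is complete, there is a smooth proper function $\rho:V\to[0,\infty)$ with $|\nabla\rho|\leq1$ which vanishes on the compact set $\{|u|\leq\delta\}$, and hence on $\{|\bar u|\leq\delta/2\}$. Put
\[
v=\bar u+\ve\sgn(\bar u)\,\rho,\qquad \ve=\sin^2(\pi\delta/44).
\]
Then $v$ is smooth, and it is proper because $|v|=|\bar u|+\ve\rho$. Choose $a\in(10,11)$ such that $\pm a$ are regular values of $v$. On the interior of the compact manifold $\mathcal B=\{|v|\leq a\}$ define $h=-\tan\frac{\pi v}{2a}$.

Where $\nabla\rho\neq0$ we have $|v|\geq\delta/2$, so $h^2/(1+h^2)=\sin^2\frac{\pi v}{2a}\geq\ve$. Using also $\pi/a<1/3$ and $\lambda\leq1$, we get
\begin{equation}\label{Eq: potential}
\begin{split}
2|\nabla h|=\frac{\pi}{a}(1+h^2)|\nabla v|
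&\leq\frac13(1+h^2)\big(2\lambda+\ve|\nabla\rho|\big)\\
&\leq\frac23(\lambda+h^2)+\frac13h^2\leq\lambda+h^2 .
\end{split}
\end{equation}

Take $\psi$ with $R_\psi\geq k\lambda$, and apply (A) to each component of $\mathcal B$ which meets both levels $\partial_\pm=\{v=\pm a\}$. Let $\Omega$ be the union of the closed minimizing regions, the components of $\mathcal B$ which miss $\partial_+$, and the set $\{v\leq-a\}$. The required inclusions hold because $u\leq-12$ implies $v<-a$ and $u\geq12$ implies $v>a$. The boundary of $\Omega$ is the union of the finitely many $\mu$-bubbles, so it is closed and oriented. Lemma \ref{Lem: stability} and \eqref{Eq: potential} give $R_{\psi'}\geq(k-1)\lambda$ on it.
\end{proof}

\begin{corollary}\label{Cor: surface}
A closed admissible $1$-manifold is empty. A closed connected admissible surface $S$ is a sphere, satisfies $\int_S\lambda\leq4\pi$, and has $d_\lambda$-diameter less than $24$.
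\end{corollary}

\begin{proof}
On a circle, $R_\psi=-2\psi''\leq0$ at a minimum point of $\psi$. This proves the first assertion. For the surface, the Gauss--Bonnet formula gives
\[
0<2\int_S\lambda\leq\int_SR_\psi\leq\int_SR(g)=4\pi\chi(S).
\]
So $S$ is a sphere and $\int_S\lambda\leq4\pi$. If $d_\lambda(x,y)\geq24$, then Lemma \ref{Lem: separation} with $u=d_\lambda(x,\cdot)-12$ gives a domain which contains $x$ but not $y$. Its boundary is a non-empty closed admissible $1$-manifold, which is impossible.
\end{proof}

\subsection{Topology}

\begin{lemma}\label{Lem: filling}
Let $N$ be a closed Riemannian manifold whose universal cover $\tilde N$ is $k$-connected, $k\geq1$. For each $D>0$ there is $C>0$ with the following property. Let $V$ be a closed oriented $k$-manifold and let $F:V\to\tilde N$ be continuous. Suppose that $V$ has a finite open cover $\{U_i\}$ of multiplicity at most $k$ with $\diam F(U_i)\leq D$. Then $F_*[V]$ vanishes in the homology of the open $C$-neighborhood of $F(V)$.
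\end{lemma}

\begin{proof}
We first note the following.
\begin{itemize}
\item[$(*)$] For $0\leq j\leq k$, a map $\mathbb S^j\to\tilde N$ with image of diameter at most $s$ extends to the $(j+1)$-ball, with image of diameter bounded in terms of $N$, $k$ and $s$.
\end{itemize}
Indeed, triangulate $\tilde N$. After a deck transformation the image lies in a finite subcomplex $K$ depending only on $s$, and the map can be deformed within $K$ into the $k$-skeleton of $K$. The inclusion of this skeleton in $\tilde N$ is null-homotopic, and one fixed null-homotopy has compact image.

Below, the constants depend only on $N$, $k$ and $D$. The nerve $P$ of the cover has dimension at most $k-1$. Let $\phi:V\to P$ be given by a subordinate partition of unity. Send the vertex $i$ of $P$ to a point of $F(U_i)$. Adjacent vertices go to points at most $2D$ apart. Extending over successive skeleta by $(*)$, we obtain $G:P\to\tilde N$ which maps each simplex to a set of diameter at most $C_1$. In particular $d(F,G\circ\phi)\leq C_1+D$.

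Triangulate $V$ so finely that $F$ and $G\circ\phi$ map each simplex $\tau$ to sets of diameter at most $1$. Apply $(*)$ to the cells $\tau\times[0,1]$ in order of dimension. This gives a homotopy from $F$ to $G\circ\phi$ whose tracks have diameter at most $C_2$. For $C=C_1+C_2+1$, both the homotopy and $G(P)$ lie in the open $C$-neighborhood of $F(V)$. There $F_*[V]=G_*\phi_*[V]=0$, because $H_k(P)=0$.
\end{proof}

\section{Proof of Theorem \ref{Thm: main}}\label{Sec: main}

\subsection{Small covers in dimensions at most three}

\begin{proposition}\label{Prop: cover}
A closed admissible manifold $V$ of dimension $k\in\{1,2,3\}$ has a finite open cover of multiplicity at most $k$ by sets of $d_\lambda$-diameter at most $76$.
\end{proposition}

\begin{proof}
For $k\leq2$ the components of $V$ form such a cover, by Corollary \ref{Cor: surface}. Let $k=3$. We may assume that $V$ is connected. Fix $\psi$ with $R_\psi\geq3\lambda$. Homology and cohomology have real coefficients in this proof.

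\medskip
\noindent{\bf Step 1.} There are disjoint embedded admissible spheres $S_1,\dots,S_b$ whose classes form a basis of $H_2(V)$.
\medskip

We may assume $H_2(V)\neq0$. Let $\mathcal E\subset H_2(V)$ be the set of classes of closed connected embedded admissible surfaces. By Corollary \ref{Cor: surface}, these surfaces are spheres of area at most $4\pi/\min_V\lambda$. So each closed $2$-form has bounded periods on $\mathcal E$. Thus $\mathcal E$ is a bounded subset of the lattice of integral classes, and is finite.

A lattice of full rank is not contained in a finite union of proper subspaces. Hence some integral class $\beta$ lies in no proper subspace spanned by a subset of $\mathcal E$. Apply (B) to $\beta$ in the metric $e^\psi g$. By Lemma \ref{Lem: stability} the resulting disjoint surfaces are admissible, so their classes belong to $\mathcal E$. The span of these classes contains $\beta$, and is therefore all of $H_2(V)$. Select a basis from among them.

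\medskip
\noindent{\bf Step 2.} The inclusion of $W=V-\bigcup_iS_i$ lifts to a connected covering space $V'$ of $V$ with $H^1(V')=0$.
\medskip

The set $W$ is connected. Otherwise the boundary of the closure of one of its components would give a non-trivial relation among the classes $[S_i]$. Since $H^1(S_i)=0$, the Mayer--Vietoris sequence shows that the restriction $H^1(V)\to H^1(W)$ is onto. This map is also zero, because $H^1(V)$ is spanned by the Poincar\'e duals of the $S_i$, and these vanish on loops in $W$. Hence $H^1(W)=0$.

Let $V'$ be the covering space corresponding to the image $\Gamma$ of $\pi_1(W)\to\pi_1(V)$. The inclusion lifts to a map $s:W\to V'$. Moreover $H^1(V')=\Hom(\Gamma,\R)$ injects into $\Hom(\pi_1(W),\R)=0$.

\medskip
\noindent{\bf Step 3.} Fix $o\in V'$ and let $r=d_\lambda(o,\cdot)$. For each integer $j\geq0$, every component $U$ of the shell $\{|r-j|<1\}$ has $d_\lambda$-diameter at most $76$.
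\medskip

This is clear for $j<25$, so let $j\geq25$. Since $V$ is closed, $\lambda^2g$ is complete on $V'$ and $r$ is proper. Lemma \ref{Lem: separation} with $u=r-j+13$ gives a domain $\Omega$ with
\[
o\in\mathring\Omega,\qquad U\cap\Omega=\emptyset,\qquad\partial\Omega\subset\{r>j-25\}.
\]
A path from $o$ to a point of $U$ has intersection number $\pm1$ with $\partial\Omega$. So it has non-zero intersection number with some component $S$ of $\partial\Omega$. Since $H^1(V')=0$, this number depends only on the endpoints of the path. Since $U$ is connected and misses $S$, it is the same for all endpoints in $U$. Thus every path from $o$ to $U$ meets $S$.

Applying this to minimizing geodesics of $\lambda^2g$, we see that each point of $U$ is within distance $(j+1)-(j-25)=26$ of $S$. By Corollary \ref{Cor: surface}, the diameter of $U$ is at most $26+24+26=76$.

\medskip

Each point of $V'$ lies in one or two shells. So the open sets $s^{-1}(U)$, with $U$ as in Step 3, cover $W$ with multiplicity at most two. They have diameter at most $76$ in $V$. Add disjoint thin tubular neighborhoods of the spheres $S_i$, of diameter less than $25$, and pass to a finite subcover.
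\end{proof}

\subsection{Dimension reduction and linking}
If a smooth map $f:M\to N$ of oriented $n$-manifolds is constant outside a compact set and $N$ is closed, then its degree is characterized by $\int_Mf^*\theta=\deg f\int_N\theta$ for all $n$-forms $\theta$. We write $B_r(p)$ for the open metric ball.

\begin{proposition}\label{Prop: bottleneck}
Let $n\in\{3,4,5\}$, and let $N$ be a closed oriented $n$-manifold whose universal cover $\tilde N$ is $(n-2)$-connected. Let $(M,g)$ be a complete oriented $n$-manifold with $R(g)>0$. Let $f:M\to N$ be smooth, constant outside a compact set, and of non-zero degree. Then there are a metric on $N$ and a constant $L>0$ with the following property. If $p$ is the midpoint of a minimizing segment $[x,y]\subset\tilde N$ of length $2L$, then every path from $y$ to $x$ meets $B_L(p)$.
\end{proposition}

\begin{proof}
Say $f\equiv q$ outside the compact set $K$. With $\lambda=R(g)/(n+R(g))$ and $\psi=0$, the manifold $M$ is admissible. Since $\mathrm df$ has compact support, we can scale down a metric on $N$ so that the operator norm satisfies $|\mathrm df|\leq\lambda$. Let $\Pi:\tilde N\to N$ be the covering map, let $d$ be the distance on $\tilde N$, and put
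\[
\hat M=\{(m,z)\in M\times\tilde N: f(m)=\Pi(z)\},\qquad F(m,z)=z .
\]
Then $\hat M$ is a covering space of $M$, so it is admissible, and $|\mathrm dF|\leq\lambda$. We need two further properties of $F$.
\begin{itemize}
\item[(i)] If $E\subset\tilde N$ is compact and misses $\Pi^{-1}(q)$, then $F^{-1}(E)$ is compact.
\item[(ii)] If $\theta$ is a compactly supported form of positive degree on $\tilde N$, then $F^*\theta$ has compact support. In degree $n$ we have $\int_{\hat M}F^*\theta=\deg f\int_{\tilde N}\theta$.
\end{itemize}
The two sets in question are compact because they are closed in $K\times E$ and in $K\times\operatorname{supp}\theta$. For the integral, a partition of unity reduces us to forms supported in an open set on which $\Pi$ is injective. Over such a set $F$ is a copy of $f$.

Let $C$ be given by Lemma \ref{Lem: filling} for $k=n-2$ and $D=76$. Set
\[
c=C+1,\qquad L=4c+50 .
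\]
Suppose that $p$, $x$, $y$ are as in the statement, and that a path $\alpha$ from $y$ to $x$ misses $B_L(p)$. We then have two paths from $p$ to $x$, namely $\gamma_1=[p,x]$ and $\gamma_2=[p,y]\cup\alpha$.

\medskip
\noindent{\bf Step 1.} Construction of $M_{n-1}$ and $M_{n-2}$.
\medskip

Bounded sets contain only finitely many points of $\Pi^{-1}(q)$. So we can choose $T\in(2c+24,2c+25)$ such that none of these points is at distance $L-T$ from $p$. Note that $2T<L$. Define
\[
u_1=d(p,F(\cdot))-(L-T),\qquad u_2=d(x,F(\cdot))-2T .
\]
Both functions have gradient at most $\lambda$. By (i), the set $\{|u_1|\leq\delta\}$ is compact for small $\delta$. Apply Lemma \ref{Lem: separation} to $u_1$ on $\hat M$, and then to $u_2$ on the resulting boundary. We obtain domains $\Omega_n\subset\hat M$ and $\Omega_{n-1}\subset\partial\Omega_n$ with closed admissible boundaries
\[
M_{n-1}=\partial\Omega_n,\qquad M_{n-2}=\partial\Omega_{n-1}.
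\]

\medskip
\noindent{\bf Step 2.} Let $m\in M_{n-1}$ and $z=F(m)$. If $d(z,\gamma_1)\leq c$, then $m\in\mathring\Omega_{n-1}$. If $d(z,\gamma_2)\leq c$, then $m\notin\Omega_{n-1}$.
\medskip

Let $w\in\gamma_i$ satisfy $d(z,w)\leq c$. Since $|u_1(m)|<12$, we have
\[
L-T-12-c<d(p,w)<L-T+12+c<L .
\]
So $w\notin\alpha$. It follows that $w$ is at distance less than $T+12+c$ from $x$ if $i=1$, and from $y$ if $i=2$. The distance from $z$ to that endpoint is less than $T+12+2c<2T-12$. For $i=1$ this says that $u_2(m)<-12$. For $i=2$ it gives $d(x,z)>2L-2T+12>2T+12$, that is, $u_2(m)>12$.

\medskip
\noindent{\bf Step 3.} The linking number.
\medskip

Choose $n$-forms $\theta_p$ and $\theta_x$ of integral one, with compact supports in $B_1(p)$ and $B_1(x)$. The open $1$-neighborhood of $\gamma_i$ is connected and contains both balls. Hence there is an $(n-1)$-form $\eta_i$, compactly supported in this neighborhood, with $\mathrm d\eta_i=\theta_p-\theta_x$. Since $H^{n-1}_c(\tilde N;\R)\cong H_1(\tilde N;\R)=0$, we can write $\eta_1-\eta_2=\mathrm d\omega$.

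By Step 2, every point of $F(M_{n-2})$ is at distance more than $C+1$ from $\gamma_1\cup\gamma_2$. So $\omega$ is closed on the $C$-neighborhood of $F(M_{n-2})$. The map $F$ is $1$-Lipschitz for $d_\lambda$, so Proposition \ref{Prop: cover} and Lemma \ref{Lem: filling} give
\[
\int_{M_{n-2}}F^*\omega=0 .
\]
On the other hand, Step 2 shows that on $M_{n-1}$ the form $F^*\eta_1$ vanishes outside $\Omega_{n-1}$, while $F^*\eta_2$ vanishes on $\Omega_{n-1}$. Also $u_1<1-T<-12$ on $F^{-1}(B_1(p))$ and $u_1>T-1>12$ on $F^{-1}(B_1(x))$. So $\Omega_n$ contains the first of these sets and misses the second. By (ii) and Stokes' theorem,
\[
\begin{split}
\int_{M_{n-2}}F^*\omega&=\int_{\Omega_{n-1}}F^*(\eta_1-\eta_2)=\int_{M_{n-1}}F^*\eta_1\\
&=\int_{\Omega_n}F^*(\theta_p-\theta_x)=\int_{\hat M}F^*\theta_p=\deg f\neq0 .
\end{split}
\]
This is a contradiction.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{Thm: main}}

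\begin{proof}[Proof of Theorem \ref{Thm: main}]
Suppose that $Y=N\#X$ has a complete metric of positive scalar curvature. Let $M$ be $Y$ if $Y$ is orientable, and its orientation double cover otherwise. Define $N'$ from $N$ in the same way. A component of the part of $M$ lying over the summand $N$ is a copy of $N'$ with one or two open balls removed. Choose a smooth map $N'\to N'$, homotopic to the identity, which sends a neighborhood of the closures of these balls to a single point $q$. Restrict it to that component and extend it by $q$. This gives a smooth map $f:M\to N'$ of degree $\pm1$ which is constant outside a compact set. Take the metric on $N'$ and the constant $L$ from Proposition \ref{Prop: bottleneck}.

The universal cover $\tilde N$ of $N'$ is contractible, hence non-compact. It contains a geodesic line $\sigma:\R\to\tilde N$, obtained as a limit of longer and longer minimizing segments whose midpoints have been moved into a fixed compact set by deck transformations. Put $p=\sigma(0)$. By Proposition \ref{Prop: bottleneck}, the rays $\sigma((L,\infty))$ and $\sigma((-\infty,-L))$ lie in different components of $\tilde N-\overline{B_L(p)}$.

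Let $\chi$ be a smooth function which agrees outside $B_{L+1}(p)$ with the characteristic function of the first of these components. Then $\mathrm d\chi$ has compact support and $\int_\sigma\mathrm d\chi=1$. So its class in $H^1_c(\tilde N;\R)$ is non-zero. But $H^1_c(\tilde N;\R)\cong H_{n-1}(\tilde N;\R)=0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{Thm: classification} and Corollary \ref{Cor: nonnegative}}\label{Sec: classification}

As in \cite{CLL23,CCZ23}, the classification follows once $\pi_1(N)$ is known to be virtually free. We quote three facts, none of which involves curvature.
\begin{itemize}
\item[(a)] A geodesic metric space is quasi-isometric to a tree if there is $L>0$ such that any two points have a midpoint $p$ for which every path joining them meets $B_L(p)$ \cite[Theorem 4.6]{Man05}.
\item[(b)] A finitely generated group which is quasi-isometric to a tree has a free subgroup of finite index; see \cite{Ant11}.
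\item[(c)] A closed orientable $n$-manifold, $n\geq3$, with free fundamental group and with $\pi_i=0$ for $2\leq i\leq n/2$ is homotopy equivalent to $\mathbb S^n$ or to a connected sum of copies of $\mathbb S^{n-1}\times\mathbb S^1$ \cite[Sections 2 and 3]{GS09}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{Thm: classification}]
Let $f:M\to N$ be the given map. Choose a closed ball $B\subset N$ whose interior contains the finite set $S_\infty$. Since $N$ is compact, $f(M-K)\subset B$ for some compact $K$. Compose $f$ with a self-map of $N$ which collapses $B$ radially to a point and is the identity outside a slightly larger ball. Then smooth the result by a compactly supported homotopy. The new map has the same degree and is constant outside a compact set, so Proposition \ref{Prop: bottleneck} applies.

Let $p$ be the midpoint of any minimizing segment in $\tilde N$. If the length is less than $2L$, then the endpoints lie in $B_L(p)$. Otherwise, a path joining the endpoints outside $B_L(p)$ could be prolonged along the segment to join its two points at distance $L$ from $p$. The proposition forbids this. By (a), the space $\tilde N$ is quasi-isometric to a tree, and by the \v{S}varc--Milnor lemma so is $\pi_1(N)$. By (b), some finite cover of $N$ has free fundamental group, and (c) applies to this cover.
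\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor: nonnegative}]
We argue as in \cite{CCZ23}. By a theorem of Kazdan \cite{Kaz82}, a manifold with a complete metric of nonnegative scalar curvature which is not Ricci-flat also has a complete metric of positive scalar curvature. So by Theorem \ref{Thm: main}, a complete metric of nonnegative scalar curvature on $N\#X$ is Ricci-flat. The splitting theorem \cite{CG71} then implies that each connected covering space has at most two ends. But $N\#X$ is covered by the connected sum of $\tilde N$ with one copy of $X$ for each element of the infinite group $\pi_1(N)$. This cover has infinitely many ends.
\end{proof}

\begin{thebibliography}{MWXYZ26}

\bibitem[Ant11]{Ant11} Antol\'in, Y. {\em On Cayley graphs of virtually free groups}, Groups Complex. Cryptol. {\bf 3} (2011), 301--327.

\bibitem[CG71]{CG71} Cheeger, J., Gromoll, D. {\em The splitting theorem for manifolds of nonnegative Ricci curvature}, J. Differential Geom. {\bf 6} (1971), 119--128.

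\bibitem[Chen26]{Chen26} Chen, S. {\em Uniformly positive scalar curvature on manifold interiors}, preprint, arXiv:2610.07608.

\bibitem[CCZ23]{CCZ23} Chen, S., Chu, J., Zhu, J. {\em Positive scalar curvature metrics and aspherical summands}, arXiv:2312.04698.

\bibitem[CL24]{CL24} Chodosh, O., Li, C. {\em Generalized soap bubbles and the topology of manifolds with positive scalar curvature}, Ann. of Math. (2) {\bf 199} (2024), 707--740.

\bibitem[CLL23]{CLL23} Chodosh, O., Li, C., Liokumovich, Y. {\em Classifying sufficiently connected PSC manifolds in $4$ and $5$ dimensions}, Geom. Topol. {\bf 27} (2023), 1635--1655.

\bibitem[Fed69]{Fed69} Federer, H. {\em Geometric measure theory}, Springer, New York, 1969.

\bibitem[FCS80]{FCS80} Fischer-Colbrie, D., Schoen, R. {\em The structure of complete stable minimal surfaces in $3$-manifolds of nonnegative scalar curvature}, Comm. Pure Appl. Math. {\bf 33} (1980), 199--211.

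\bibitem[GS09]{GS09} Gadgil, S., Seshadri, H. {\em On the topology of manifolds with positive isotropic curvature}, Proc. Amer. Math. Soc. {\bf 137} (2009), 1807--1811.

\bibitem[GW79]{GW79} Greene, R. E., Wu, H. {\em $C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 12} (1979), 47--84.

\bibitem[Gro19]{Gro19} Gromov, M. {\em Four lectures on scalar curvature}, arXiv:1908.10612.

\bibitem[Gro20]{Gro20} Gromov, M. {\em No metrics with positive scalar curvatures on aspherical $5$-manifolds}, preprint, arXiv:2009.05332.

\bibitem[GL80]{GL80} Gromov, M., Lawson, H. B. Jr. {\em Spin and scalar curvature in the presence of a fundamental group. I}, Ann. of Math. (2) {\bf 111} (1980), 209--230.

\bibitem[GL83]{GL83} Gromov, M., Lawson, H. B. Jr. {\em Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Inst. Hautes \'Etudes Sci. Publ. Math. {\bf 58} (1983), 83--196.

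\bibitem[Kaz82]{Kaz82} Kazdan, J. {\em Deformation to positive scalar curvature on complete manifolds}, Math. Ann. {\bf 261} (1982), 227--234.

\bibitem[LUY24]{LUY24} Lesourd, M., Unger, R., Yau, S.-T. {\em Positive scalar curvature on noncompact manifolds and the Liouville theorem}, Comm. Anal. Geom. {\bf 32} (2024), 1311--1337.

\bibitem[LM23]{LM23} Liokumovich, Y., Maximo, D. {\em Waist inequality for $3$-manifolds with positive scalar curvature}, Perspectives in scalar curvature, Vol. 2, World Scientific, 2023; arXiv:2012.12478.

\bibitem[MWXYZ26]{MWXYZ26} Ma, Q., Wang, J., Xie, Z., Yu, G., Zhu, B. {\em Positive scalar curvature and higher $\widehat A$-genera}, preprint, arXiv:2612.11678.

\bibitem[Man05]{Man05} Manning, J. F. {\em Geometry of pseudocharacters}, Geom. Topol. {\bf 9} (2005), 1147--1185.

\bibitem[OAI26a]{OAI26a} OpenAI. {\em Positive scalar curvature forces rational inessentiality}, preprint, 2026, github.com/openai/math.

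\bibitem[OAI26b]{OAI26b} OpenAI. {\em Spectral scalar curvature and Urysohn width in dimension three}, preprint, 2026, github.com/openai/math.

\bibitem[Per02]{Per02} Perelman, G. {\em The entropy formula for the Ricci flow and its geometric applications}, preprint, arXiv:math/0211159.

\bibitem[SY79]{SY79} Schoen, R., Yau, S.-T. {\em On the structure of manifolds with positive scalar curvature}, Manuscripta Math. {\bf 28} (1979), 159--183.

\bibitem[SY87]{SY87} Schoen, R., Yau, S.-T. {\em The structure of manifolds with positive scalar curvature}, Directions in partial differential equations (Madison, WI, 1985), Academic Press, Boston, 1987, 235--242.

\bibitem[Sim83]{Sim83} Simon, L. {\em Lectures on geometric measure theory}, Proc. Centre Math. Anal. Austral. Nat. Univ. 3, Canberra, 1983.

\bibitem[Zhu21]{Zhu21} Zhu, J. {\em Width estimate and doubly warped product}, Trans. Amer. Math. Soc. {\bf 374} (2021), 1497--1511.

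\end{thebibliography}
\end{document}
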